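\documentclass{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{thmannounce}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LCA}{\mathsf{LCA}}
\newcommand{\PLCA}{\mathsf{PLCA}}
\newcommand{\TLCA}{\mathsf{TLCA}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
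\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[The relative $K$-group in the ETNC: a short proof]{A short proof of
Braunling's theorem on the relative $K$-group in the ETNC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braunling realized the relative $K$-theory of a Gorenstein order as the
$K$-theory of a category of locally compact modules. We give a short proof. It
rests on two facts: the category has no $\Ext$ beyond degree one, and an
extension of a compact module by a discrete one splits once finitely many
elements are killed. With the category suitably defined, the proof works for
every order.
\end{abstract}
\maketitle

\section{Introduction}

Fix an order $\fA$ in a semisimple $\mathbb{Q}$-algebra $A$ of finite
dimension, and put $A_{\RR}:=A\otimes_{\mathbb{Q}}\RR$. The equivariant
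Tamagawa number conjecture (ETNC) of Burns and Flach \cite{BF} is a statement
about an element of the relative group $K_{0}(\fA,\RR)$. For regular $\fA$,
Braunling \cite{B1} identified this group with $K_{1}$ of the category
$\LCA_{\fA}$ of locally compact $\fA$-modules. In \cite{B3} he reached all
Gorenstein orders, integral group rings among them, by passing to a subcategory
$\PLCA_{\fA}$ and its idempotent completion $\LCA_{\fA}^{\ast}$.

We give a short proof of the main theorem of \cite{B3}. We work with the
category
\[
\TLCA_{\fA}\subseteq\LCA_{\fA}
\]
of those modules $X$ which sit in an exact sequence
\[
\bigoplus_{i\geq0}F_{i}\hookrightarrow X\twoheadrightarrow
\prod_{j\geq0}(F_{j}^{\prime}\otimes_{\ZZ}\RR)/F_{j}^{\prime}
\]
with all $F_{i},F_{j}^{\prime}$ finitely generated projective. The sum is
discrete, and the letter $\mathsf{T}$ refers to the tori on the right. For a
Gorenstein order this category \emph{equals} $\PLCA_{\fA}$
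(Lemma \ref{lem_Gorenstein}), and we have no other use for the Gorenstein
condition.

\begin{thmannounce}\label{thmA}
For every order $\fA$ and every localizing invariant $K$, there is a canonical
fiber sequence
\[
K(\fA)\longrightarrow K(A_{\RR})\longrightarrow K(\TLCA_{\fA})
\]
whose first map is extension of scalars. For Gorenstein $\fA$ its last term is
$K(\PLCA_{\fA})$.
\end{thmannounce}

We prove this as Theorem \ref{thm_Fiber}. For algebraic $K$-theory it has the
following consequence.

\begin{thmannounce}\label{thmB}
Every Gorenstein order $\fA$ gives rise to a canonical exact sequence
\begin{multline*}
\cdots\rightarrow K_{n}(\fA)\rightarrow K_{n}(A_{\RR})\rightarrow
K_{n}(\LCA_{\fA}^{\ast})\rightarrow K_{n-1}(\fA)\rightarrow\cdots\\
\cdots\rightarrow K_{0}(A_{\RR})\rightarrow K_{0}(\LCA_{\fA}^{\ast})
\rightarrow\KK_{-1}(\fA)\rightarrow0,
\end{multline*}
with $\KK$ standing for non-connective $K$-theory, and to a canonical
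isomorphism
\[
K_{1}(\LCA_{\fA}^{\ast})\cong K_{0}(\fA,\RR).
\]
Both statements hold for arbitrary orders if one uses the idempotent completion
of $\TLCA_{\fA}$ in place of $\LCA_{\fA}^{\ast}$.
\end{thmannounce}

This is part of Theorem \ref{thm_LES}. Together with the comparison for regular
orders in Proposition \ref{prop_Regular}, we recover all of
\cite[Theorems 1, 6.1 and 6.3]{B3}, without using any result of that paper. A
version for all orders was anticipated in the introduction of \cite{B2}. The
explicit formula in Nenashev's presentation \cite[Theorem 6.6]{B3} is a
separate result, which we do not revisit.

Let us say what is borrowed and what is different. The square of categories in
the proof of Theorem \ref{thm_Fiber} is Braunling's. To analyse it, \cite{B3}
develops a structure theory for the objects of $\PLCA_{\fA}$, verifies
Schlichting's $s$-filtering conditions for three inclusions, identifies the
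quotient exact categories, and then proves a resolution theorem for modules
without small subgroups and dualizes it. None of these steps occurs here. We
observe instead that the category is hereditary for a formal reason
(Lemma \ref{lem_Hereditary}). Hence all the subcategories in question embed
fully faithfully on the derived level, and only $\Hom$ and $\Ext^{1}$ between
generators have to be inspected. The one substantial point is settled by a
compactness argument (Lemma \ref{lem_Finite}).

The earliest theorem of this kind is due to Clausen \cite[Theorem 3.4]{Cl}, for
$\fA=\ZZ$. From his paper come the idea of working with generators of the
derived category and the use of two Eilenberg swindles, which he credits to
Lurie. His proof uses a cone construction for stable $\infty$-categories and
the $\Ext$ computations of Hoffmann and Spitzweck \cite{HS}; we need neither.
Braunling, Henrard and van Roosmalen \cite{BHR} shortened the proof of
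\cite{B1} by means of one-sided exact categories and their exact hulls. Their
theorem concerns the whole of $\LCA_{\fA}$ and has the $G$-theory of $\fA$ as
its first term, so it does not give Theorem \ref{thmA} for non-regular orders.

\section{Conventions}

Modules are right modules unless we specify a side. Subcategories are full and
closed under isomorphisms. A class of objects \emph{generates} a stable
$\infty$-category if no proper stable subcategory contains it, and $\Hom$ is
always taken in the homotopy category. For an exact category $\sC$ (see
\cite{Bu}), the idempotent completion is $\sC^{ic}$ and the bounded derived
$\infty$-category is $D^{b}(\sC)$.

The category $\LCA_{\fA}$ consists of the Hausdorff locally compact
$\fA$-modules and continuous module maps. It is an exact category, with closed
embeddings as admissible monics and open surjections as admissible epics
\cite{HS}, \cite[\S 3]{B1}. We rely on four standard facts.

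\begin{enumerate}
\item[(F1)] The objects of $\sC$ generate $D^{b}(\sC)$. For $X,Y\in\sC$, the
group $\Ext_{\sC}^{n}(X,Y):=\Hom(X,Y[n])$ is zero for $n<0$, is
$\Hom_{\sC}(X,Y)$ for $n=0$, and is the group of Yoneda extensions for $n>0$.
Composition is splicing, so a class of degree $n>0$ is a product of $n$ classes
of degree one \cite[\S A.7]{Po}.

\item[(F2)] Let $\cN\subseteq\cX\subseteq\cD$ be stable subcategories. A
morphism $X\rightarrow Y$ in the Verdier quotient $\cD/\cN$ is a fraction
$X\leftarrow X^{\prime}\rightarrow Y$ whose left arrow has its cone in $\cN$.
If $\Hom(\cN,Y)=0$, then passing to $\cD/\cN$ does not change $\Hom(-,Y)$.
Moreover, $\cX/\cN$ embeds fully faithfully in $\cD/\cN$, with quotient
$\cD/\cX$. See \cite[Ch.~II, \S 2]{Ve} and \cite[Theorem I.3.3]{NS}.

\item[(F3)] A \emph{localizing invariant} $K$ is a functor from small stable
$\infty$-categories to a stable $\infty$-category which inverts idempotent
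completion and turns every sequence $\cN\rightarrow\cD\rightarrow\cD/\cN$ into
a fiber sequence \cite{BGT}. It need not preserve filtered colimits. We set
$K(\sC):=K(D^{b}(\sC))$; then $K(\sC)\simeq K(\sC^{ic})$ by \cite{BS}. For a
ring $R$ we set $K(R):=K(P_{f}(R))$, using the finitely generated projective
modules. If $\sC$ has an exact endofunctor $\Phi$ with
$\Phi\cong\mathrm{id}\oplus\Phi$, then $K(\sC)=0$ (the Eilenberg swindle).

\item[(F4)] Pontryagin duality $(-)^{\vee}$ is an exact anti-equivalence
between compact and discrete abelian groups, hence between compact right and
discrete left $\fA$-modules. The group $\RR$ is injective in $\LCA_{\ZZ}$
\cite[\S 3]{Mo}.
\end{enumerate}

\section{PI-presentations}

This section is purely formal. Given subcategories $\mathsf{X},\mathsf{Y}$ of
an exact category $\sC$, let $\mathsf{X}\ast\mathsf{Y}$ consist of the middle
terms of exact sequences $X\hookrightarrow Z\twoheadrightarrow Y$ with
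$X\in\mathsf{X}$ and $Y\in\mathsf{Y}$. The operation $\ast$ is associative:
either bracketing of a triple product consists of the objects having a
three-step admissible filtration with subquotients in the three factors, in the
given order.

\begin{definition}
Two additive subcategories $\sP,\sI\subseteq\sC$ form a \emph{PI-pair} if
\[
\Ext_{\sC}^{1}(\sP,\sP)=\Ext_{\sC}^{1}(\sP,\sI)=\Ext_{\sC}^{1}(\sI,\sI)=0.
\]
An exact sequence $P\hookrightarrow X\twoheadrightarrow I$ with $P\in\sP$ and
$I\in\sI$ is then a \emph{PI-presentation} of $X$.
\end{definition}

The latter term comes from \cite[\S 3]{B3}. There $\sP$ and $\sI$ consist of
projectives and injectives of $\sC$, and part (1) of the next lemma is proved
in that case.

\begin{lemma}\label{lem_Hereditary}
Let $(\sP,\sI)$ be a PI-pair.
\begin{enumerate}
\item The subcategory $\sP\ast\sI$ is closed under extensions in $\sC$, and so
is an exact category.

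\item It is hereditary: $\Ext_{\sP\ast\sI}^{n}=0$ for all $n\geq2$.

\item If $(\sP^{\prime},\sI^{\prime})$ is a PI-pair with
$\sP^{\prime}\ast\sI^{\prime}\subseteq\sP\ast\sI$, then the functor
$D^{b}(\sP^{\prime}\ast\sI^{\prime})\rightarrow D^{b}(\sP\ast\sI)$ is fully
faithful.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The three vanishing conditions give $\sP\ast\sP=\sP$,
$\sI\ast\sP\subseteq\sP\ast\sI$ and $\sI\ast\sI=\sI$. Therefore
\[
(\sP\ast\sI)\ast(\sP\ast\sI)=\sP\ast(\sI\ast\sP)\ast\sI\subseteq
\sP\ast\sP\ast\sI\ast\sI=\sP\ast\sI.
\]
In particular, $\Ext^{1}$ in $\sP\ast\sI$ is the same as in $\sC$.

(2) The long exact sequences of a PI-presentation show that
$\Ext^{1}(X,\sI)=0$ and $\Ext^{1}(\sP,X)=0$ for all $X\in\sP\ast\sI$. By (F1)
it suffices to show that $\beta[1]\circ\alpha=0$ for any
$\alpha\colon X\rightarrow Y[1]$ and $\beta\colon Y\rightarrow Z[1]$ in
$D^{b}(\sP\ast\sI)$ with $X,Y,Z\in\sP\ast\sI$. Take a PI-presentation
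$P\hookrightarrow Y\twoheadrightarrow I$. Since $\Ext^{1}(X,I)=0$, the map
$\alpha$ factors through $P[1]\rightarrow Y[1]$. Since $\Ext^{1}(P,Z)=0$, the
map $\beta$ vanishes on $P$.

(3) By (F1) and the five lemma it suffices to compare the groups $\Ext^{n}$
between objects of $\sP^{\prime}\ast\sI^{\prime}$. For $n\leq1$ they agree by
(1) and (F1). For $n\geq2$ they vanish on both sides by (2).
\end{proof}

We also need the second isomorphism theorem for Verdier quotients. It is well
known (compare \cite{JK}), and we prove the version that we use.

\begin{lemma}\label{lem_SecondIso}
Let $\cD$ be generated by stable subcategories $\cX$ and $\cY$, both containing
a stable subcategory $\cN$. Let $\mathsf{Y}$ be a class of generators of $\cY$.
If every morphism $X\rightarrow Y$ with $X\in\cX$ and $Y\in\mathsf{Y}$ factors
through an object of $\cN$, then $\cY/\cN\rightarrow\cD/\cX$ is an equivalence.
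\end{lemma}

\begin{proof}
Let $X\in\cX$ and $Y\in\mathsf{Y}$, and represent a morphism in $\cD/\cN$ as
$X\leftarrow X^{\prime}\rightarrow Y$. Then $X^{\prime}\in\cX$ because
$\cN\subseteq\cX$, so the right arrow factors through $\cN$ and the morphism is
zero. As $\cX$ is closed under shifts and $\mathsf{Y}$ generates $\cY$, we get
$\Hom_{\cD/\cN}(\cX,\cY)=0$. By (F2), the composite
\[
\cY/\cN\longrightarrow\cD/\cN\longrightarrow(\cD/\cN)/(\cX/\cN)=\cD/\cX
\]
is then fully faithful. Its essential image is a stable subcategory which
contains generators, so it is everything.
\end{proof}

\section{Construction of the category
\texorpdfstring{$\TLCA_{\fA}$}{TLCA}}\label{sect_Construction}

Let $\fA$ be any order. A finitely generated projective module $F$, taken with
the discrete topology, is a lattice in $F_{\RR}:=F\otimes_{\ZZ}\RR$. This gives
an exact sequence
\begin{equation}
F\hookrightarrow F_{\RR}\twoheadrightarrow T_{F}\label{eq_Standard}
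\end{equation}
in $\LCA_{\fA}$, natural in $F$, where $T_{F}$ is a torus. Its characters form
the left module
\begin{equation}
T_{F}^{\vee}\cong F^{\ast}:=\Hom_{\ZZ}(F,\ZZ).\label{eq_Characters}
\end{equation}
On modules whose additive group is free of finite rank, $(-)^{\ast}$ is an
exact duality which exchanges left and right.

We use the following additive subcategories of $\LCA_{\fA}$:
\begin{center}
\begin{tabular}{ll}
$\sF$ & the finitely generated projective modules, with the discrete topology;\\
$\sP$ & the countable direct sums of such modules, again discrete;\\
$\sV$ & the modules $F_{\RR}$ with $F\in\sF$;\\
$\sI$ & the countable products of tori $T_{F}$ with $F\in\sF$.
\end{tabular}
\end{center}
Countable includes finite. The objects of $\sI$ are compact and connected.
Since neither a discrete group nor a real vector space has a non-zero compact
connected subgroup,
\begin{equation}
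\Hom(\sI,\sP)=\Hom(\sI,\sV)=0.\label{eq_NoHom}
\end{equation}

\begin{definition}
Put $\TLCA_{\fA}:=\sP\ast\sI$ and $\sG:=\sF\ast\sI$.
\end{definition}

Sequence \ref{eq_Standard} shows that $\sV\subseteq\sG\subseteq\TLCA_{\fA}$.

\begin{lemma}\label{lem_Ext}
The following hold in $\LCA_{\fA}$.
\begin{enumerate}
\item The pair $(\sP,\sI)$ is a PI-pair.

\item $\Ext^{1}(X,V)=0$ for all $X\in\TLCA_{\fA}$ and $V\in\sV$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An admissible epic onto $P\in\sP$ has a linear section, which is continuous
because $P$ is discrete. So $\Ext^{1}(\sP,-)=0$. Now let
$I=\prod_{i}T_{F_{i}}$ and $I^{\prime}=\prod_{j}T_{F_{j}^{\prime}}$. Extensions
of compact groups are compact, so (F4) and Equation \ref{eq_Characters} give
\[
\Ext^{1}(I,I^{\prime})\cong\Ext_{\fA^{op}}^{1}\Big(\bigoplus_{j}
F_{j}^{\prime\ast},\bigoplus_{i}F_{i}^{\ast}\Big)\cong\prod_{j}\bigoplus_{i}
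\Ext_{\fA^{op}}^{1}(F_{j}^{\prime\ast},F_{i}^{\ast}).
\]
The second step uses that $F_{j}^{\prime\ast}$ is finitely generated over a
noetherian ring. The duality $(-)^{\ast}$ identifies each term on the right
with $\Ext_{\fA}^{1}(F_{i},F_{j}^{\prime})=0$.

(2) As $\Ext^{1}(\sP,V)=0$, we may assume $X\in\sI$. Let
$V\hookrightarrow Y\twoheadrightarrow X$ be exact. By (F4) there is a
continuous additive retraction $r\colon Y\rightarrow V$. For $a\in\fA$, the
homomorphism $y\mapsto r(ya)-r(y)a$ kills $V$, so it factors through the
compact group $X$. Its image is a compact subgroup of $V$, hence zero. Thus $r$
is $\fA$-linear.
\end{proof}

It follows that $(\sF,0)$, $(\sP,0)$, $(0,\sV)$, $(0,\sI)$ and $(\sF,\sI)$ are
PI-pairs as well. By Lemma \ref{lem_Hereditary}, the category $\TLCA_{\fA}$ is
exact and hereditary, and the derived categories of $\sF$, $\sP$, $\sV$, $\sI$
and $\sG$ embed fully faithfully in $D^{b}(\TLCA_{\fA})$. We identify them with
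their essential images.

The groups $\Ext^{1}(I,P)$ do not vanish, as Sequence \ref{eq_Standard} shows.
The next lemma says all that we need about them. It takes the place of
\cite[Lemma 4.7]{B3}. The proof adapts the classical argument that a cocompact
lattice in a compactly generated group is finitely generated.

\begin{lemma}\label{lem_Finite}
Let $P\hookrightarrow X\overset{q}{\twoheadrightarrow}I$ be exact in
$\LCA_{\fA}$, with $P$ discrete and $I$ compact. There is a finite set
$S\subseteq P$ such that the pushout
\[
P/N\hookrightarrow X/N\twoheadrightarrow I
\]
splits for every submodule $N\subseteq P$ containing $S$.
\end{lemma}

\begin{proof}
Since $q$ is open and $I$ is compact, the images of finitely many translates of
a compact neighbourhood of $0\in X$ cover $I$. So there is a compact set
$C\subseteq X$ with $q(C)=I$, and we may arrange that $0\in C=-C$. Let
$a_{1},\ldots,a_{m}$ be a $\ZZ$-basis of $\fA$ and put
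\[
B:=(C+C)\cup Ca_{1}\cup\cdots\cup Ca_{m},\qquad S:=P\cap(B+C).
\]
The set $S$ is finite, because $B+C$ is compact and $P$ is closed and discrete.

Let $N\supseteq S$. For $b\in B$ choose $c\in C$ with $q(c)=q(b)$. Then
$b-c\in S$, and so $B\subseteq C+N$. The image $\overline{C}$ of $C$ in $X/N$
is therefore closed under sums, negatives and all $a_{i}$: it is a compact
submodule. It maps onto $I$, and it does so injectively because
$C\cap P\subseteq S\subseteq N$. By compactness $\overline{C}\rightarrow I$ is
a homeomorphism, and its inverse is a splitting.
\end{proof}

\begin{proposition}\label{prop_Quotients}
The inclusions induce equivalences
\begin{enumerate}
\item $D^{b}(\sV)\overset{\sim}{\longrightarrow}D^{b}(\sG)/D^{b}(\sI)$,

\item $D^{b}(\sP)/D^{b}(\sF)\overset{\sim}{\longrightarrow}
D^{b}(\TLCA_{\fA})/D^{b}(\sG)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The category $D^{b}(\sG)$ is generated by $\sF$ and $\sI$, hence also by
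$\sV$ and $\sI$ (Sequence \ref{eq_Standard}). For $I\in\sI$ and $V\in\sV$ we
have $\Hom(I,V[n])=0$ for all $n$: use Equation \ref{eq_NoHom} for $n=0$, Lemma
\ref{lem_Ext} for $n=1$, and heredity for $n\geq2$. So Lemma
\ref{lem_SecondIso} applies with $\cX=D^{b}(\sI)$, $\mathsf{Y}=\sV$ and
$\cN=0$.

(2) The category $D^{b}(\TLCA_{\fA})$ is generated by $\sP$ and
$\sI\subseteq\sG$. By Lemma \ref{lem_SecondIso} it suffices to show that any
morphism $f\colon M\rightarrow P$ with $M\in D^{b}(\sG)$ and $P\in\sP$ factors
through an object of $\sF$. Write $P=\bigoplus_{i\geq0}F_{i}$ with
$F_{i}\in\sF$ and put $P_{k}:=\bigoplus_{i\geq k}F_{i}$. We claim that
\begin{equation}
\colim_{k}\Hom(M,P_{k}[n])=0\qquad\text{for all }n\in\ZZ,\label{eq_Tails}
\end{equation}
where the transition maps come from the projections $P_{k}\rightarrow P_{k+1}$.

Filtered colimits are exact, so the objects $M$ with this property form a
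stable subcategory. It is thus enough to treat $M\in\sF$ and $M\in\sI$. If
$M\in\sF$, only $n=0$ contributes, and the image of a map $M\rightarrow P_{k}$
lies in finitely many summands. If $M\in\sI$, only $n=1$ contributes, by
Equation \ref{eq_NoHom} and heredity. Given a class in $\Ext^{1}(M,P_{k})$, the
finite set provided by Lemma \ref{lem_Finite} lies in the kernel of
$P_{k}\rightarrow P_{l}$ for large $l$, so the class vanishes in
$\Ext^{1}(M,P_{l})$. This proves Equation \ref{eq_Tails}.

In particular, $f$ becomes zero after projecting to some $P_{k}$. Hence it
factors through $\bigoplus_{i<k}F_{i}\in\sF$.
\end{proof}

\section{Gorenstein orders}

We now match our category with the one in \cite[\S 4]{B3}. Let $I_{\Pi}(\fA)$
consist of the countable products of modules $Q^{\vee}$, where $Q$ runs through
the finitely generated projective left modules. In our notation, Braunling's
definitions read
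\[
\PLCA_{\fA}:=\sP\ast I_{\Pi}(\fA),\qquad
\LCA_{\fA}^{\ast}:=\PLCA_{\fA}^{ic},
\]
with the exact structure inherited from $\LCA_{\fA}$. Of the equivalent
conditions defining a Gorenstein order \cite[Definition 5.2]{B3}, we only use
that $\fA^{\ast}$ is projective as a left and as a right module.

\begin{lemma}\label{lem_Gorenstein}
If $\fA$ is Gorenstein, then $\TLCA_{\fA}=\PLCA_{\fA}$ as exact categories.
\end{lemma}

\begin{proof}
By hypothesis the duality $(-)^{\ast}$ preserves finitely generated projectives
in both directions. So the modules $F^{\ast}$ with $F\in\sF$ are precisely the
finitely generated projective left modules. Equation \ref{eq_Characters} gives
$(F^{\ast})^{\vee}\cong T_{F}$, whence $I_{\Pi}(\fA)=\sI$.
\end{proof}

\section{Main theorems}

\begin{theorem}\label{thm_Fiber}
For every order $\fA\subset A$ and every localizing invariant $K$, there is a
canonical fiber sequence
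\[
K(\fA)\longrightarrow K(A_{\RR})\longrightarrow K(\TLCA_{\fA}).
\]
The first map is induced by $F\mapsto F_{\RR}$, the second by giving an
$A_{\RR}$-module its real topology. For Gorenstein $\fA$ the last term is
$K(\PLCA_{\fA})$.
\end{theorem}

\begin{proof}
(Step 1) The categories $\sP$ and $\sI$ are split exact and carry the
endofunctors $\bigoplus_{\mathbb{N}}$ and $\prod_{\mathbb{N}}$, respectively.
The swindle gives $K(\sP)=K(\sI)=0$.

(Step 2) The inclusions yield a morphism of fiber sequences
\begin{equation}
\vcenter{\xymatrix{
K(\sF) \ar[r] \ar[d]_{g} & K(\sP) \ar[r] \ar[d] &
K\big(D^{b}(\sP)/D^{b}(\sF)\big) \ar[d] \\
K(\sG) \ar[r] & K(\TLCA_{\fA}) \ar[r] &
K\big(D^{b}(\TLCA_{\fA})/D^{b}(\sG)\big).
}}\label{eq_Square}
\end{equation}
The right vertical map is an equivalence by Proposition
\ref{prop_Quotients}(2), so the left square is bi-Cartesian. As $K(\sP)=0$, it
is a fiber sequence
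\[
K(\fA)=K(\sF)\overset{g}{\longrightarrow}K(\sG)\longrightarrow K(\TLCA_{\fA}).
\]

(Step 3) Consider
\[
K(\sV)\overset{j}{\longrightarrow}K(\sG)\overset{p}{\longrightarrow}
K\big(D^{b}(\sG)/D^{b}(\sI)\big).
\]
Here $p$ is an equivalence because $K(\sI)=0$, and $pj$ is one by Proposition
\ref{prop_Quotients}(1). So $j$ is an equivalence. By Sequence
\ref{eq_Standard}, the natural map $F\rightarrow F_{\RR}$ becomes invertible
modulo $D^{b}(\sI)$. It therefore provides a homotopy
$pg\simeq pj\circ K((-)_{\RR})$, and thus $g\simeq j\circ K((-)_{\RR})$.

Finally, an additive map between finite-dimensional real vector spaces is
continuous exactly if it is $\RR$-linear. So $\sV$ is a full subcategory of
$P_{f}(A_{\RR})$, and it contains the free modules. Both are split exact. Hence
$\sV^{ic}\simeq P_{f}(A_{\RR})$ and $K(\sV)\simeq K(A_{\RR})$. The last claim
of the theorem is Lemma \ref{lem_Gorenstein}.
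\end{proof}

From now on $K_{n}$ denotes Quillen's $K$-groups. For $n\geq0$, the relative
group $K_{n}(\fA,\RR)$ is $\pi_{n}$ of the homotopy fiber of the map which
$\fA\rightarrow A_{\RR}$ induces on Quillen $K$-theory. For $n=0$ this is the
Bass--Swan group used in \cite{BF}; see \cite[II.2.10 and IV.1.11]{We}.

\begin{theorem}\label{thm_LES}
Let $\fA$ be any order and $\mathsf{L}:=\TLCA_{\fA}^{ic}$, so that
$\mathsf{L}=\LCA_{\fA}^{\ast}$ if $\fA$ is Gorenstein. We have a canonical
exact sequence
\begin{multline*}
\cdots\rightarrow K_{n}(\fA)\rightarrow K_{n}(A_{\RR})\rightarrow
K_{n}(\mathsf{L})\rightarrow K_{n-1}(\fA)\rightarrow\cdots\\
\cdots\rightarrow K_{0}(\fA)\rightarrow K_{0}(A_{\RR})\rightarrow
K_{0}(\mathsf{L})\rightarrow\KK_{-1}(\fA)\rightarrow0
\end{multline*}
and canonical isomorphisms
\[
K_{n}(\mathsf{L})\cong K_{n-1}(\fA,\RR)\quad(n\geq1),\qquad
\KK_{n}(\mathsf{L})\cong\KK_{n-1}(\fA)\quad(n\leq-1).
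\]
For regular $\fA$, all negative $K$-groups of $\mathsf{L}$ vanish.
\end{theorem}

\begin{proof}
Non-connective $K$-theory $\KK$ is a localizing invariant \cite{BGT}. It
satisfies $\KK_{n}(\sC)=K_{n}(\sC^{ic})$ for $n\geq0$, and $\KK_{n}(R)=0$ for
$n<0$ if $R$ is a regular noetherian ring \cite{Sch}. The latter applies to the
semisimple ring $A_{\RR}$. Taking homotopy groups in Theorem \ref{thm_Fiber}
now gives the exact sequence and both claims about negative degrees.

The same theorem identifies $\Omega\KK(\mathsf{L})$ with the fiber of
$\KK(\fA)\rightarrow\KK(A_{\RR})$. By the five lemma, the natural map from the
corresponding fiber in Quillen $K$-theory is an isomorphism on $\pi_{n-1}$ for
$n\geq1$. This gives $K_{n}(\mathsf{L})\cong K_{n-1}(\fA,\RR)$.
\end{proof}

It remains to compare with the fiber sequence
\begin{equation}
K(\Mod_{\fA,fg})\longrightarrow K(A_{\RR})\longrightarrow K(\LCA_{\fA})
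\label{eq_PartI}
\end{equation}
of \cite[Theorem 11.2]{B1}. Nothing above depends on this sequence. It is
constructed in \cite[\S\S 9--11]{B1} from the square of inclusions
\begin{equation}
\vcenter{\xymatrix{
\Mod_{\fA,fg} \ar[r] \ar[d] & \Mod_{\fA} \ar[d] \\
\LCA_{\fA,cg} \ar[r] & \LCA_{\fA},
}}\label{eq_BigSquare}
\end{equation}
where the top row consists of discrete modules, and $fg$ and $cg$ mean finitely
and compactly generated. Namely, $K$ makes this square bi-Cartesian, one has
$K(\Mod_{\fA})=0$, and the inclusion $P_{f}(A_{\RR})\subseteq\LCA_{\fA,cg}$
induces an equivalence on $K$.

\begin{proposition}\label{prop_Regular}
Let $\fA$ be regular. Then the inclusions $\sF\subseteq\Mod_{\fA,fg}$ and
$\TLCA_{\fA}\subseteq\LCA_{\fA}$ induce an equivalence from the fiber sequence
of Theorem \ref{thm_Fiber} to Sequence \ref{eq_PartI}. In particular, the two
long exact sequences of $K$-groups agree.
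\end{proposition}

\begin{proof}
An object of $\sG$ is an extension of a compact group by a finitely generated
one, so it is compactly generated. Hence the square of categories behind the
left half of Diagram \ref{eq_Square} is contained, corner by corner, in Diagram
\ref{eq_BigSquare}. This is compatible with the inclusions of $\sV$ into the
lower left corners. We obtain a morphism of fiber sequences which is the
identity on $K(A_{\RR})$. Over a regular order every finitely generated module
has a finite resolution by objects of $\sF$, so
$D^{b}(\sF)\simeq D^{b}(\Mod_{\fA,fg})$. The morphism is thus an equivalence on
the first two terms, and therefore on the third.
\end{proof}

\end{document}
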